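# Tight Limits on Truthful Maximin Fairness for Matroid-Rank Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

Barman and Verma proved that, for matroid-rank valuations, no deterministic mechanism is truthful, index-oblivious, Pareto efficient and maximin-share (MMS) fair. We strengthen this theorem in three directions, never assuming index-obliviousness.

1. The best MMS approximation of a deterministic, truthful, efficient mechanism is exactly 1/2. For every fixed number $n$ of agents, the best ratio for large shares is $n/(2n-1)$.
2. Deterministic truthfulness alone excludes every ratio above 2/3, for every $n\ge2$. A new mechanism attains 2/3 for two agents.
3. Efficiency and MMS remain incompatible with truthfulness in expectation. Without efficiency, a truthful-in-expectation mechanism gives every agent her full share in every outcome.

## 1. Introduction

### Model

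There are $n\ge2$ agents and a set $E$ of $m$ goods. Agent $i$ has a private valuation $v_i$, the rank function of a matroid on $E$. A mechanism maps reported valuations to disjoint bundles $(A_1,\dots,A_n)$. There are no payments, and goods may remain unallocated.

The *maximin share* is
$$\mu(v)=\max_{(X_1,\dots,X_n)}\ \min_j v(X_j),$$
where the maximum is over partitions of $E$. Equivalently, it is the largest $t$ for which there are $n$ disjoint independent sets of size $t$. A mechanism is *$\alpha$-MMS* if $v_i(A_i)\ge\alpha\mu(v_i)$ for every agent and profile.

A deterministic mechanism is *truthful* if no agent can ever increase her value by misreporting. A randomized mechanism is *truthful in expectation* (TIE) if no agent can ever increase her expected value in this way.

A mechanism is *efficient* if all its outcomes are Pareto optimal. A weaker property is *local efficiency*: no unallocated good has positive marginal value for any agent. A mechanism is *index-oblivious* if relabelling the goods changes no agent's value.

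### Previous results

Pareto-optimal MMS allocations always exist [4]. The best previous truthful guarantee we know is 1/2-MMS, even for two agents. It is achieved by the efficient *prioritized egalitarian* mechanism (PE) of Babaioff, Ezra and Feige [1]. Proposition 5 below records its guarantee more precisely: an agent who receives value $k$ has share
$$\mu\ \le\ k+\left\lfloor\frac{(n-1)(k+1)}{n}\right\rfloor. \tag{1}$$
The right side is at most $2k$, and is less than $(2-1/n)k+1$.

Barman and Verma [5] showed that PE is group strategy-proof. They also proved the best previous impossibility we know: no deterministic mechanism is truthful, index-oblivious, locally efficient and 1-MMS [5, Theorem 2 and Corollary 1]. Their proof uses two agents and shares of at most 3, so under the same hypotheses it excludes every $\alpha>2/3$.

Later work extended the positive incentive results to weighted rules [11, 12]. The MMS algorithm in [12] takes the shares as precomputed inputs. Recent bounds for TIE mechanisms [2, 3, 8] concern additive valuations, a class incomparable with ours.

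### New results

**Theorem 1 (PE is optimal among efficient mechanisms).** Fix $n\ge2$ and $k\ge1$, and let $m$ be sufficiently large. Consider any deterministic truthful mechanism.

**(a)** If $n=2$ and the mechanism is locally efficient, then at some profile an agent with share $k+\lfloor(k+1)/2\rfloor$ receives value at most $k$. For $k=1$, any $m\ge9$ suffices.

**(b)** If the mechanism is efficient, then at some profile an agent with share at least $(2-1/n)k-3n\sqrt k$ receives value at most $k$.

Part (a) matches (1) exactly for every $k$. Taking $k=1$ shows that **no deterministic truthful efficient mechanism beats 1/2-MMS**. Part (b) matches (1) up to a lower-order term for every $n$.

**Theorem 2 (truthfulness alone).**

**(a)** For every $n\ge2$ and all sufficiently large $m$, no deterministic truthful mechanism is $\alpha$-MMS for any $\alpha>2/3$.

**(b)** For $n=2$ and every $m$, there is a deterministic truthful 2/3-MMS mechanism.

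Thus both side conditions in the theorem of Barman and Verma can be deleted. For two agents, the optimal ratio is exactly 2/3 without efficiency and exactly 1/2 with it.

**Theorem 3 (randomized mechanisms).** Let $n\ge2$.

**(a)** If $m\ge3n^2+3n-2$, no efficient TIE mechanism guarantees every agent her maximin share, even in expectation.

**(b)** For every $m$, there is a TIE mechanism that gives every agent her maximin share in every outcome.

All the impossibility proofs use only partition matroids.

We do not determine the exact worst-case deterministic ratio for a fixed $n\ge3$. Our results place it in $[1/2,\,n/(2n-1)]$ with efficiency, and in $[1/2,\,2/3]$ without.

## 2. Tools

Write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. Let $\mathbf 1_T(S)=|S\cap T|$.

For disjoint sets $Q_1,\dots,Q_t$, let $\langle Q_1,\dots,Q_t\rangle$ be the valuation that counts how many of these sets a bundle meets. If each $Q_\ell$ has $n$ goods, its share is $t$. A *transversal* of these sets consists of one good from each. Sums of rank functions supported on disjoint sets are again rank functions.

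**Menus.** We use the standard menu description of truthfulness. For a deterministic mechanism, the *menu* $\mathcal M_i(v_{-i})$ consists of all subsets of the bundles that agent $i$ can obtain by some report against $v_{-i}$.

**Lemma 4.** In a deterministic truthful mechanism, the value of agent $i$ at profile $v$ is the largest size of a $v_i$-independent set in $\mathcal M_i(v_{-i})$. In particular, if $S$ is in her menu and she reports $\mathbf 1_S$, she receives all of $S$.

*Proof.* A maximal independent subset of her bundle belongs to the menu. A larger independent set in the menu would give her a profitable misreport. ∎

**Trimming.** Replace each bundle by a maximal subset that is independent for the reported valuation. This preserves all values under truthful reporting, and cannot increase the value of a misreport. It therefore preserves truthfulness, TIE, efficiency and share guarantees (compare [5]). In the proofs of Theorems 1(b) and 3(a), we assume that bundles are trimmed.

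We use four published facts.

**(F1)** (Erdős [7].) Fix $d,s\ge1$ and $\delta>0$. For sufficiently large $r$, every family of at least $\delta\binom rd$ subsets of size $d$ of an $r$-set contains all transversals of some $d$ disjoint $s$-sets.

This has the following standard consequence. Colour the transversals of $d$ disjoint $L$-sets, called cells, with a fixed number of colours. If $L$ is large, the cells can be shrunk to size $s$ so that all remaining transversals have the same colour. To see this, apply (F1) to the largest colour class. The resulting $s$-sets lie in distinct cells, because each of their transversals meets every cell once.

**(F2)** (Matroid union [10, Chapter 42].) The maximum total size of disjoint sets $I_1,I_2$, independent for $v_1,v_2$ respectively, is
$$\min_{Z\subseteq E}\bigl(|E\setminus Z|+v_1(Z)+v_2(Z)\bigr).$$

**(F3)** (Edmonds; see [10, Chapters 40–41].) The polytope
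$$\mathcal P(v)=\{x\ge0:\ x(S)\le v(S)\text{ for all }S\}$$
is the convex hull of the incidence vectors of independent sets. The intersection of two such polytopes is the convex hull of the incidence vectors of common independent sets.

**(F4)** ([6].) For matroid-rank valuations, every Pareto-optimal allocation maximizes the sum of values.

For completeness, we verify (1). PE returns an allocation with independent bundles that is *Lorenz dominating*: for every $t$, it maximizes the sum of the $t$ smallest values [1].

**Proposition 5.** PE satisfies (1).

*Proof.* Suppose $|A_i|=k$. Every good outside the $v_i$-span of $A_i$ must belong to another agent who holds at most $k+1$ goods. Otherwise, moving that good to $i$ would contradict Lorenz domination. Hence at most $(n-1)(k+1)$ goods lie outside the span.

Every independent set has at most $k$ goods inside the span. Counting the goods in $n$ disjoint independent sets of size $\mu$ gives $n\mu\le nk+(n-1)(k+1)$. ∎

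## 3. Efficient deterministic mechanisms

### Proof of Theorem 1(a)

Let $U$ be any set of $2k+1$ goods, and let both agents report $\mathbf 1_U$. By local efficiency, all of $U$ is allocated. The bundle of some agent $j$ therefore contains a set $T\subseteq U$ of size $k+1$. Let $i$ be the other agent.

If $j$ changes her report to $\mathbf 1_T$, she still receives $T$, by Lemma 4. Agent $i$ then has value at most $k$. Applying Lemma 4 again,
$$\text{no subset of $U$ of size $k+1$ belongs to }\mathcal M_i(\mathbf 1_T). \tag{2}$$

Assign one such pair $(j,T)$ to every $U$. Some pair is assigned to at least
$$\frac{\binom m{2k+1}}{2\binom m{k+1}}=\frac{\binom{m-k-1}{k}}{2\binom{2k+1}{k}} \tag{3}$$
sets $U$. Fix this pair. The corresponding sets $U\setminus T$ form at least a fixed positive fraction of the $k$-subsets of $E\setminus T$.

By (F1), for large $m$ there are disjoint pairs of goods $Q_1,\dots,Q_k\subseteq E\setminus T$ such that (2) holds for $U=T\cup Y$ whenever $Y$ is a transversal of these pairs. Give agent $i$ the valuation
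$$w=\mathbf 1_T+\langle Q_1,\dots,Q_k\rangle .$$
Its share is $k+\lfloor(k+1)/2\rfloor$. Every $w$-independent set lies in one of the sets $T\cup Y$. By (2) and Lemma 4, she receives value at most $k$ against $\mathbf 1_T$.

For $k=1$ we need only two sets $U$ with the same assigned pair. The quantity (3) is then $(m-2)/6$, which exceeds 1 when $m\ge9$. ∎

### Proof of Theorem 1(b)

With three or more agents, one agent's report may change who wins a conflict between two others, so the preceding argument does not extend directly. Instead, we give every agent a short list of other agents' goods, any one of which she would accept as an extra good. They cannot all be satisfied. Choosing the lists at random will show that some agent is denied almost every possible extra good.

**The profiles.** Put $q=\lceil\sqrt k\rceil$ and $N=(n-1)k$. Choose a *pool* $P$ of $n-1$ goods and $nk$ cells of $L$ goods each, all disjoint. Here $L$ is sufficiently large in terms of $n$ and $k$.

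Partition the cells into families $\mathcal C_1,\dots,\mathcal C_n$ of $k$ cells each. Let $\mathcal F_i$ be the family of the $N$ cells outside $\mathcal C_i$.

A *selection* $y$ chooses one good $y_c$ from every cell $c$. Write $Y_i(y)=\{y_c:c\in\mathcal C_i\}$. A *list* $O_i$ is a sequence of $q$ cells from $\mathcal F_i$, with repetition allowed. A selection and lists $O=(O_1,\dots,O_n)$ define the profile
$$v_i^{y,O}=\mathbf 1_{Y_i(y)}+\bigl\langle P\cup\{y_c:c\in O_i\}\bigr\rangle .$$
Thus agent $i$ wants her $k$ selected goods and one further good, from the pool or from her list.

The reports $v_{-i}^{y,O}$ do not depend on $O_i$. We may therefore define
$$G_i(y,O_{-i})=\bigl\{c\in\mathcal F_i:\ Y_i(y)+y_c\in\mathcal M_i(v_{-i}^{y,O})\bigr\}.$$

**Step 1: remove the dependence on the selection.** Colour $y$ by the table of all the sets $G_i(y,O_{-i})$, indexed by $i$ and $O_{-i}$. The number of colours depends only on $n$ and $k$. By (F1), we can shrink every cell to $n$ goods so that this table is constant. We keep only the shrunken cells and write $G_i(O_{-i})$.

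**Step 2: find a small set $G_i$.** We claim that, for some $i$ and $O_{-i}$,
$$|G_i(O_{-i})|\le\frac{N\ln n}{q}. \tag{4}$$

Suppose not, and choose all list entries independently and uniformly. Conditional on $O_{-i}$, the probability that $O_i$ misses $G_i(O_{-i})$ is
$$\left(1-\frac{|G_i(O_{-i})|}{N}\right)^q\le e^{-q|G_i(O_{-i})|/N}<\frac1n .$$
By the union bound, there is a choice of $O$ in which every $O_i$ meets $G_i(O_{-i})$.

Take any selection $y$. By Lemma 4, every agent receives value $k+1$ at $v^{y,O}$. But only $nk+n-1$ goods have positive value for anyone. This contradiction proves (4).

**Step 3: construct a valuation with a large share.** Fix $i$ and $O_{-i}$ satisfying (4), and fix a selection $y$. Let $B=\mathcal F_i\setminus G_i(O_{-i})$. Let $D\subseteq\mathcal C_i$ consist of the cells of $i$ that occur in other agents' lists, so $|D|\le(n-1)q$.

Give agent $i$ the valuation
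$$w=\sum_{c\in\mathcal C_i\setminus D}\langle c\rangle+\mathbf 1_{\{y_c\,:\,c\in D\cup B\}} .$$
Each cell has $n$ goods, so
$$
\begin{aligned}
\mu(w)&\ge k-|D|+\lfloor |B|/n\rfloor\\
&\ge k-(n-1)q+\frac Nn\left(1-\frac{\ln n}{q}\right)-1\\
&\ge\left(2-\frac1n\right)k-(n-1+\ln n)\sqrt k-n\\
&\ge\left(2-\frac1n\right)k-3n\sqrt k .
\end{aligned}
$$

**Step 4: she receives only $k$.** Let $A$ be the outcome at $(w,v_{-i}^{y,O})$. Recall that its bundles are independent.

First, $A_i$ contains a good of every cell $c\in\mathcal C_i\setminus D$. No other agent values these goods, so otherwise we could add one to $A_i$, contradicting efficiency.

Second, $A_i$ contains $y_c$ for every $c\in D$. Suppose it does not. If $y_c$ is unallocated, we can again add it to $A_i$. Otherwise some $j\ne i$ holds $y_c$ as the one further good from her list, and so holds no pool good. Agent $i$ holds no pool good either, and each of the remaining $n-2$ agents holds at most one. Some pool good is therefore unallocated. Giving that good to $j$ and $y_c$ to $i$ is a Pareto improvement, a contradiction.

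Consequently $A_i\supseteq Y_i(y')$ for a selection $y'$ that differs from $y$ only on $\mathcal C_i\setminus D$. The other agents' reports are identical under $y$ and $y'$.

If $A_i$ also contained $y_c$ for some $c\in B$, then $Y_i(y')+y'_c$ would belong to $\mathcal M_i(v_{-i}^{y',O})$. By Step 1 this would give $c\in G_i(O_{-i})$, contrary to the definition of $B$. Hence $w(A_i)=k$. ∎

## 4. Deterministic mechanisms without efficiency

### Proof of Theorem 2(a)

Suppose a truthful mechanism is $\alpha$-MMS with $\alpha>2/3$. Values are integers, so an agent with share 3 always receives value at least 3.

A *test* consists of:

- an agent $i$;
- pairwise disjoint triples $(T_j)_{j\ne i}$ of goods, with union $C$;
- a pair of goods $Y\subseteq E\setminus C$ and a good $x\in C$.

The test *passes* if $Y+x\in\mathcal M_i((\mathbf 1_{T_j})_{j\ne i})$. We count the passing tests in two ways.

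**At most half of the tests pass.** Given a test, put $T_i=Y+x$ and let $j\neq i$ be the agent with $x\in T_j$. Exchanging the roles of $i$ and $j$ gives the test
$$\bigl(j,\ (T_\ell)_{\ell\ne j},\ T_j-x,\ x\bigr).$$
This operation is an involution without fixed points. If both tests passed, Lemma 4 would give $x$ to both $i$ and $j$ at the profile $(\mathbf 1_{T_1},\dots,\mathbf 1_{T_n})$.

**At least a $2/3-o(1)$ fraction pass.** Fix $i$ and $(T_j)_{j\ne i}$. For each $X\subseteq C$ of size $n$, form a graph on $E\setminus C$ whose edges are the pairs $Y$ that fail for every $x\in X$.

This graph contains no $K_{n,n}$. If $Q_1,Q_2$ were the sides of one, the valuation $\langle Q_1,Q_2,X\rangle$ would have share 3 but no independent triple in the menu. By (F1), the density of the graph is $o(1)$ as $m\to\infty$, uniformly over all choices.

There are only $\binom{3n-3}{n}$ sets $X$. Hence all but an $o(1)$ fraction of the pairs $Y$ fail for at most $n-1$ of the $3(n-1)$ goods $x$. The fraction of passing tests is therefore at least $2/3-o(1)$.

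For large $m$, the two bounds contradict each other. ∎

### Proof of Theorem 2(b)

Fix a cyclic order on $E$. Throughout this proof, $\{i,j\}=\{1,2\}$ and $r_i=v_i(E)$.

**The offered sets.** Given the report $v_j$, we offer agent $i$ two kinds of sets.

- A set $S$ is *ordinary* if $v_j(E\setminus S)\ge\min\{|S|,r_j\}$.
- Suppose $v_j=\mathbf 1_T$ with $|T|\ge2$. A set $S$ is *special* if $|S|=|T|$, the intersection $S\cap T$ is a single good $x$, and the cyclic successor of $x$ within $S\cup T$ belongs to $T$.

Subsets of ordinary sets are ordinary, and so are proper subsets of special sets. The offered family is thus closed under taking subsets, and it does not depend on $v_i$.

We show that both agents can simultaneously receive a largest independent offered set. Our mechanism returns such an allocation. It is truthful, because every report yields an offered set and the true report yields a most valuable one.

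**Feasibility.** Let $f$ be the maximum sum of values, let $h=\lfloor f/2\rfloor$, and put
$$b_i=\min\{r_i,\ \max\{h,f-r_j\}\}.$$
A $v_i$-independent ordinary set $S$ satisfies $|S|+\min\{|S|,r_j\}\le f$. Hence $|S|\le b_i$.

Since $f\le r_1+r_2$, there are two cases:

- If $r_1,r_2\ge f/2$, then $b_1=b_2=h$.
- If $r_j<f/2$, then $b_j=r_j$ and $b_i=f-r_j>b_j$.

In both cases $b_1+b_2\le f$. There are therefore disjoint independent bundles of sizes $b_1,b_2$. Indeed, apply (F2) to the truncations $\min\{b_i,v_i\}$. For every $Z$, the expression in (F2) is at least
$$\min\{b_1+b_2,\ r_1+b_2,\ b_1+r_2,\ f\}=b_1+b_2 .$$
In both cases, these two bundles are ordinary. They form the required allocation unless some agent $i$ has an independent special set $S$ with $|S|>b_i$.

Suppose she does. Write $v_j=\mathbf 1_T$ and $t=|S|=|T|$. Then $r_i\ge t=r_j$ and $f\ge2t-1$. If $f\ge2t$, we would have $b_i\ge t$. So $f=2t-1$ and $b_1=b_2=t-1$.

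Give $S$ to $i$ and $T\setminus S$ to $j$. The set $S$ is optimal for $i$, since all her special sets have size $t$. The set $T\setminus S$ is ordinary for $j$ and has size $b_j$.

It remains to check that $j$ has no larger independent special set. Such a set would have to be $T$. Then $v_i=\mathbf 1_{T'}$ for some $t$-set $T'$, and the independence of $S$ forces $T'=S$. The successor of the unique common good would then lie in both $T$ and $S$. This is impossible because $|S\cup T|\ge3$.

**The share guarantee.** Suppose agent $i$ receives value $a$, but her share $\mu$ satisfies $2\mu\ge3a+1$. Let $B_1,B_2$ be disjoint $v_i$-independent sets of size $\mu$, and put $t=\min\{a+1,r_j\}$.

She has no independent ordinary set of size $a+1$. Therefore
$$v_i(E\setminus T)\le a\quad\text{for every $v_j$-independent set $T$ of size $t$.} \tag{5}$$
Fix such a set $T$. Then
$$3a+1\le2\mu\le|B_1\setminus T|+|B_2\setminus T|+|T|\le2a+t\le3a+1,$$
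so equality holds throughout. In particular, $a$ is odd, $t=a+1\ge2$, and $T\subseteq B_1\cup B_2$. Moreover, $Y_1=B_1\setminus T$ and $Y_2=B_2\setminus T$ both have size $a$, so both are $v_i$-bases of $E\setminus T$.

Each $x\in T$ belongs to some $B_\ell$, and so lies outside the common span of $Y_1$ and $Y_2$. Thus
$$Y_1+x\text{ and }Y_2+x\text{ are $v_i$-independent for every }x\in T. \tag{6}$$

We claim that $v_j=\mathbf 1_T$. Otherwise some $g\notin T$ has $v_j(\{g\})=1$. By augmentation, $T-x+g$ is $v_j$-independent for some $x\in T$. One of the disjoint sets $Y_1,Y_2$, say $Y_\ell$, avoids $g$. Then $Y_\ell+x$ is a $v_i$-independent set of size $a+1$ disjoint from $T-x+g$, contradicting (5).

Finally, $T$ occupies $a+1$ of the $2a+1$ cyclic positions of $T\cup Y_1$. Some $x\in T$ therefore has its successor in $T$. The set $Y_1+x$ is special, and it is independent by (6). So agent $i$ receives at least $a+1$, a contradiction. Hence $2\mu\le3a$. ∎

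## 5. Randomized mechanisms

### Proof of Theorem 3(a)

We construct a profile at which every agent can inflate her share by claiming to want decoy goods. Efficiency will prevent the mechanism from ever giving her a decoy.

**The profile.** Take the following disjoint sets:

- for each agent $j$, a set $H_j$ of $2n+1$ goods and a set $Y_j$ of $n$ goods;
- two sets $P$ and $C$ of $n-1$ goods each.

These contain $3n^2+3n-2$ goods. Any further goods are worthless in every report below, and we ignore them.

Fix $X_j\subset H_j$ with $|X_j|=n$. With indices modulo $n$, define
$$v_j(S)=|S\cap H_j|+\min\{1,|S\cap(P\cup X_{j+1})|\}+\min\{n,|S\cap(C\cup Y_j)|\}.$$

Put $r=3n+2$. The goods in $P\cup\bigcup_jH_j$ contribute at most one each to the sum of values. The remaining goods contribute at most $n$ per agent. Every allocation therefore satisfies
$$\sum_jv_j(A_j)\le(n-1)+n(2n+1)+n^2=nr-1. \tag{7}$$

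**The misreport.** Fix an agent $i$. We form $r$ disjoint blocks of $n$ goods each. Two of the blocks are $Y_i$ and $X_{i+1}$. Each of the $3n$ goods in $H_i\cup C$ *leads* one further block, which is completed by $n-1$ *decoys* as follows.

- The $n+1$ blocks led by goods of $H_i\setminus X_i$ use as decoys all the $(n+1)(n-1)$ goods of $P\cup\bigcup_{j\ne i}Y_j$.
- The $2n-1$ blocks led by goods of $X_i\cup C$ take their decoys from $\bigl(\bigcup_{j\ne i}H_j\bigr)\setminus X_{i+1}$. There are enough, since $(n-1)(2n+1)-n\ge(n-1)(2n-1)$.

Let $w_i$ count the blocks that a bundle meets. Then $\mu(w_i)=r$.

**Claim.** In every Pareto-optimal allocation with independent bundles at $(w_i,v_{-i})$, the bundle of $i$ is also $v_i$-independent.

*Proof.* Only $i$ values goods in $Y_i$, and she can use only one of them. There is an allocation with independent bundles that uses one good of $Y_i$ and all goods outside $Y_i$. It gives $i$ the set $H_i\cup C$ and one good of $Y_i$, and it gives each $j\ne i$ the set $H_j\cup Y_j$ and one good of $P$. By (F4), every allocation in the claim must therefore use all goods outside $Y_i$.

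Only $i$ values goods in $H_i\setminus X_i$, so she receives all of them. She thus receives none of their decoys, that is, nothing from $P\cup\bigcup_{j\ne i}Y_j$.

It follows that every $j\ne i$ receives all of $Y_j$, and hence nothing from $C$. These $n-1$ agents also receive one good of $P$ each. In particular, agent $i-1$ receives nothing from $X_i$. Since no other agent $j\neq i$ values $X_i$, agent $i$ receives all of $X_i\cup C$.

Agent $i$ now holds every leader, and therefore no decoy. Her bundle consists of $H_i\cup C$, at most one good of $Y_i$, and at most one good of $X_{i+1}$. This set is $v_i$-independent. ∎

Suppose an efficient TIE mechanism guarantees every share in expectation. By the claim, agent $i$ with true valuation $v_i$ obtains expected true value at least $r$ by reporting $w_i$. TIE then gives her expected value at least $r$ at the profile $v$. Summing over $i$ contradicts (7). ∎

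### Proof of Theorem 3(b)

We use the familiar idea of obtaining truthfulness from equal probabilities (see, for example, [9]). Each agent is given the best lottery for her in which she receives each good with probability at most $1/n$.

Define
$$p(v)=\max\{x(E):\ x\in\mathcal P(v),\ x_g\le1/n\text{ for all }g\}.$$
Averaging $n$ disjoint independent sets of size $\mu(v)$ shows that $p(v)\ge\mu(v)$. Hence also $\lfloor p(v)\rfloor\ge\mu(v)$.

**The lottery.** Given the reports, choose an optimizer $x^i$ for each $p_i=p(v_i)$, and put $c_i=\lceil p_i\rceil$. Form a ground set with a copy $(i,g)$ of each good $g$ for each agent $i$, and one dummy element $d_i$ for each agent. Define two matroids on it.

- A set is independent in the first if, for each $i$, its copies belonging to $i$ are $v_i$-independent, and it has at most $c_i$ elements belonging to $i$, counting $d_i$. This is a direct sum of truncated matroids.
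- A set is independent in the second if it contains at most one copy of each good.

Let $z_{(i,g)}=x^i_g$ and $z_{d_i}=c_i-p_i\in[0,1)$. The vector $z$ satisfies the rank inequalities of both matroids. By (F3), it is the mean of a distribution over common independent sets. The mechanism samples such a set, discards the dummies, and gives each agent the goods whose copies she holds.

**Fairness.** The sampled set has at most $c_i$ elements belonging to $i$, and exactly $c_i$ in expectation. It therefore has exactly $c_i$ in every outcome of positive probability.

So agent $i$ receives at least $c_i-1$ goods. If $p_i$ is an integer, then $z_{d_i}=0$ and she receives $c_i$ goods. Her bundle is independent, so in both cases her value is at least $\lfloor p_i\rfloor\ge\mu(v_i)$.

**Truthfulness.** Truthful reporting gives agent $i$ expected value $x^i(E)=p(v_i)$. Under any report, she receives each good with probability at most $1/n$.

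From each realized bundle, choose a maximal subset that is independent for her true valuation $v_i$. The mean incidence vector of this subset lies in $\mathcal P(v_i)$ and has all coordinates at most $1/n$. The sum of its coordinates is her expected true value, which is therefore at most $p(v_i)$. ∎
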